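# Conditional wave theory of decoherence for arbitrary wave packets

Claude

*Autonomous unpublished manuscript*

## Abstract

Conditional wave theory (CWT) replaces the Joos–Zeh master equation by a logarithmic Schrödinger equation for a marginal wave function. This replacement has been justified analytically only for Gaussian packets. We show that exactly one choice of the logarithmic coupling reproduces the ensemble width of an arbitrary packet at all times, and that it is determined by the entropy of the position distribution. The resulting equation is globally well posed in every dimension, for every initial state with finite position and momentum variance. We prove that the density matrix built from its solution differs from the exact one, in trace norm, by $O(t^{3/2})$ at short times and $O(t^{-1/2})$ at long times. The initial state need not be close to a Gaussian and may have nodes. The proof rests on a new optimal transport inequality for the logarithmic Schrödinger flow. For constant coupling, the same inequality strengthens the known weak convergence to a Gaussian profile to convergence in relative entropy, at the optimal rate.

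## I. Introduction

A particle that scatters light or gas molecules loses spatial coherence. The standard description is the Joos–Zeh (JZ) master equation [1], the long-wavelength limit of the Gallis–Fleming equation [2]. Its unknown is a density matrix, which depends on twice as many coordinates as a wave function. It is natural to ask how much of the dynamics a single deterministic wave equation can retain.

Van Geleuken and Martin [3] approached this question through the exact factorisation of the particle–environment state [4]. They found an infinite hierarchy of equations that closes for Gaussian packets. Approximating the coherence parameter by a linear function of time, they obtained a logarithmic Schrödinger equation and proposed it for more general states. In later simulations with a prescribed coupling [5], they found good agreement in the ensemble width of non-Gaussian packets. They also found that nodes persist where the master equation erases them. Neither paper bounds the error for a non-Gaussian state.

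The equation with constant positive coupling has been studied rigorously. Carles and Gallagher [6] proved that the rescaled density converges weakly to a Gaussian, and Ferriere [7] obtained the rate $(\ln t)^{-1/2}$ in the Wasserstein distance $W_1$. The recent account [8] also states the convergence in Wasserstein distances. These distances are insensitive to fine interference fringes, so they cannot decide whether persistent nodes spoil a model of decoherence.

Here we determine the coupling from the wave function itself, and prove an error bound for the whole reduced density matrix. Section II gives the equation and the main result. Section III reduces the error to a scalar quantity, Section IV derives the transport inequality, and Section V completes the proof. Section VI treats linear and constant couplings.

Several ideas are borrowed. Fixing a uniform temperature by energy balance is familiar from microcanonical fluid models [9]. Carrillo, Choi and Tse [10] used the second time derivative of a Wasserstein distance to study classical damped Euler equations. Our Lyapunov functions are of relative-entropy type [11]. We control the quantum pressure by differentiating the Monge–Ampère equation twice, a technique of Caffarelli [12] and Kolesnikov [13].

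## II. Theory: Equations of Motion

We set $\hbar=m=1$ and work on $\mathbb R^d$, $d\ge1$. The initial state $a_0$ is normalised and lies in $\Sigma=\{a\in H^1: |x|a\in L^2\}$. The exact density matrix $\rho_{JZ}$ starts from $|a_0\rangle\langle a_0|$ and obeys

$$
\partial_t\rho=-\tfrac i2[p^2,\rho]-\Lambda|x-x'|^2\rho,\qquad \Lambda>0. \tag{1}
$$

Following Ref. [3], we approximate it by

$$
\rho_C(x,x')=a(x)\,a^*(x')\,e^{-\gamma(t)|x-x'|^2/2}, \tag{2}
$$

where the marginal wave function solves

$$
i\partial_ta=-\tfrac12\Delta a+\gamma(t)\,a\ln|a|^2,\qquad a(0)=a_0. \tag{3}
$$

For $\gamma\geq0$, $\rho_C$ is a mixture of momentum boosts of $a$, and hence a valid density matrix.

Let $n=|a|^2$, $j=\operatorname{Im}(a^*\nabla a)$ and $S=-\int n\ln n$. Let $g_s$ be the centred Gaussian density with covariance $s^2I$. Define

$$
\sigma^2=\frac1d\int|x|^2n,\qquad w=\frac{e^{S/d}}{\sqrt{2\pi e}},\qquad k=\frac1d\int|\nabla a|^2 .
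$$

We call $\sigma$ the ensemble width and $w$ the entropy width. Both equal $s$ when $n=g_s$.

For any continuous $\gamma\ge0$, Appendix A constructs a unique solution of Eq. (3) and establishes the balance laws

$$
\partial_tn+\nabla\!\cdot j=0,\quad \partial_tj+\nabla\!\cdot\Pi=0,\quad
\Pi=\operatorname{Re}(\nabla a^*\!\otimes\nabla a)-\tfrac14\nabla^2n+\gamma nI, \tag{4}
$$

$$
\dot k=2\gamma\,\frac{\dot w}{w},\qquad \Big|\frac{\dot w}{w}\Big|\le k,\qquad \frac{d^2}{dt^2}\sigma^2=2(k+\gamma). \tag{5}
$$

### A. The self-consistent coupling

In the state $\rho_C$ the position density is $n$, the current is $j$, and $\langle p^2\rangle=d(k+\gamma)$. Equation (1) gives $\langle p^2\rangle=dP$ and $\frac{d^2}{dt^2}\langle |x|^2\rangle=2dP$, where

$$
P(t)=k(0)+2\Lambda t .
$$

By Eq. (5), the ensemble width is therefore exact at all times if and only if $k+\gamma=P$. Since $\dot k+\dot\gamma=w^{-2}\frac{d}{dt}(\gamma w^2)$, this condition is equivalent to

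$$
\boxed{\;\gamma(t)=\frac{2\Lambda}{w(t)^2}\int_0^tw(t')^2\,dt'\;} \tag{6}
$$

For a centred isotropic Gaussian, $w=\sigma$, and Eq. (6) reduces to the exact coupling of Ref. [3]. For other states it is the entropy width that must be used. Equations (3) and (6) form a closed system, with one scalar unknown besides $a$.

### B. Main result

**Theorem 1.** *For every normalised $a_0\in\Sigma$, Eqs. (3) and (6) have a unique global solution with $a\in C([0,\infty);H^1)\cap L^\infty_{\rm loc}(\Sigma)$. It has the following properties.*

*(i) The states $\rho_C$ and $\rho_{JZ}$ give the same expectation values of $x$, $p$, $|x|^2$, $x\cdot p+p\cdot x$ and $|p|^2$ at all times. No other continuous coupling $\gamma\ge0$ gives the exact $\langle|x|^2\rangle$ at all times.*

*(ii) There is a constant $C$, depending only on $d$, $\Lambda$ and $\|a_0\|_\Sigma$, such that*

$$
\|\rho_C(t)-\rho_{JZ}(t)\|_1\le C\min\{t^{3/2},\,t^{-1/2}\}\qquad(t>0). \tag{7}
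$$

*(iii) As $t\to\infty$, $\gamma(t)=\Lambda t/2+O(1)$.*

Existence is proved in Appendix A. Part (i) follows from the preceding calculation and conservation of momentum. Parts (ii) and (iii) are proved in Sections III–V. The trace norm in Eq. (7) controls every bounded observable, including those sensitive to coherence.

## III. Relationship to the density matrix

By part (i), both density matrices have the width

$$
\sigma^2=\sigma_0^2+2\sigma_0\dot\sigma_0t+k(0)t^2+\tfrac23\Lambda t^3 . \tag{8}
$$

Define

$$
\Gamma=P-\dot\sigma^2=\sigma\ddot\sigma,\qquad D=\sigma^2\Gamma .
$$

The uncertainty relation gives $D(0)\ge\frac14$. Differentiation gives $\dot D=2\Lambda\sigma^2$, so $D=\frac13\Lambda^2t^4\,[1+O(1/t)]$.

For $t>0$, let $\rho_G$ be the centred isotropic Gaussian state with the same three second moments. The operator $\ln\rho_G$ is a linear combination of $1$, $|x|^2$, $x\cdot p+p\cdot x$ and $|p|^2$. Hence the relative entropy of $\rho=\rho_C$ or $\rho_{JZ}$ with respect to $\rho_G$ is a difference of von Neumann entropies. The quantum Pinsker inequality then gives

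$$
\|\rho-\rho_G\|_1^2\le2\,[S_{vN}(\rho_G)-S_{vN}(\rho)] . \tag{9}
$$

The entropy of the Gaussian state is

$$
S_{vN}(\rho_G)=d\int_{\sqrt D-1/2}^{\sqrt D+1/2}(1+\ln r)\,dr\le d+\frac d2\ln D .
$$

It remains to bound the other two entropies from below.

First, $\rho_C=AA^\dagger$ with $A=a(x)f(p)^{1/2}$ and $f=(2\pi)^dg_{\sqrt\gamma}$. The Kato–Seiler–Simon inequality [14] states that $\|u(x)v(p)\|_q^q\le(2\pi)^{-d}\|u\|_{L^q}^q\|v\|_{L^q}^q$ for Schatten exponents $q\ge2$. Thus, for $r\geq1$,

$$
\operatorname{tr}\rho_C^r\le(2\pi)^{d(r-1)}\int n^r\int g_{\sqrt\gamma}^r .
$$

Both sides equal one at $r=1$, and Sobolev embedding makes them finite for $r$ slightly above one. Comparing right derivatives at $r=1$ gives

$$
S_{vN}(\rho_C)\ge d+\frac d2\ln(\gamma w^2).
$$

Second, the solution of Eq. (1) is a Gaussian average of displaced free solutions [15]. With $\psi=e^{it\Delta/2}a_0$ and $\psi_{\xi\eta}(x)=e^{i\eta\cdot x}\psi(x-\xi)$,

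$$
\rho_{JZ}=\mathbb E\,|\psi_{\xi\eta}\rangle\langle\psi_{\xi\eta}|,\qquad
\operatorname{Cov}(\xi_i,\eta_i)=C_t=2\Lambda\begin{pmatrix}t^3/3&t^2/2\\t^2/2&t\end{pmatrix}. \tag{10}
$$

The $d$ pairs $(\xi_i,\eta_i)$ are independent centred Gaussian vectors. Let $F$ be their joint density.

The projectors in Eq. (10) resolve the identity with measure $d\xi\,d\eta/(2\pi)^d$. Applying Jensen's inequality to each eigenvalue gives the Berezin–Lieb bound $\operatorname{tr}\rho_{JZ}^r\le(2\pi)^{d(r-1)}\int F^r$. Differentiating at $r=1$ and using $\det C_t=\Lambda^2t^4/3$, we find

$$
S_{vN}(\rho_{JZ})\ge d+\frac d2\ln\frac{\Lambda^2t^4}{3}.
$$

Equation (9) and the triangle inequality now yield

$$
\|\rho_C-\rho_{JZ}\|_1\le\sqrt{d\ln\frac{D}{\gamma w^2}}+\sqrt{d\ln\frac{3D}{\Lambda^2t^4}} . \tag{11}
$$

This bound can be evaluated from the marginal wave function without solving the master equation. Its second term is $O(t^{-1/2})$. To control the first, we must show that the entropy width catches up with the ensemble width.

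## IV. Derivation of a transport inequality

We introduce a third width,

$$
c=\frac1d\max\mathbb E[X\cdot Z],
$$

where the maximum is over joint laws with $X\sim n$ and $Z\sim g_1$. It is attained at $Z=T(X)$, where the Brenier map $T=\nabla\Phi$ is the gradient of a convex function. Equivalently, $W_2^2(n,g_s)=d(\sigma^2+s^2-2sc)$.

Cauchy–Schwarz gives $c\le\sigma$. Talagrand's inequality [16], $W_2^2(n,g_s)\le2s^2\int n\ln(n/g_s)$, becomes

$$
B_s:=\frac cs-1+\ln\frac sw\ge0\qquad(s>0). \tag{12}
$$

Taking $s=w$ shows that $w\le c\le\sigma$.

**Theorem 2.** *For any continuous $\gamma\ge0$, the solution of Eq. (3) satisfies, in the sense of distributions,*

$$
\ddot c\ \ge\ \frac{\gamma}{w}+\frac1{4w^3}. \tag{13}
$$

Isotropic Gaussians give equality. For general states, we first remove the nodes by smoothing the density, and then compare nearby transport problems.

### A. Smoothing

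Fix $\delta>0$. Let $\mu$, $J$ and $\Pi_\delta$ be the convolutions of $n$, $j$ and $\Pi$ with $g_\delta$. They obey the conservation laws (4), and $\Pi_\delta$ is continuous in time with values in $L^1$. Set $v=J/\mu$ and $\ell=\ln\mu$.

For any unit vector $e$, Cauchy–Schwarz gives

$$
\mu\;g_\delta*|\partial_ea|^2\ge|g_\delta*(a^*\partial_ea)|^2=\tfrac14(\partial_e\mu)^2+(J\cdot e)^2 .
$$

Thus $\mu|v|^2$ and $\mu\nabla^2\ell$ are integrable, and as matrices

$$
\Pi_\delta-\mu\,v\otimes v\ \ge\ \mu\,(\gamma I-\tfrac14\nabla^2\ell). \tag{14}
$$

In the rest of this section, $T=\nabla\Phi$ transports $\mu$ to $g_1$, and $H=\nabla^2\Phi$. We use two published results.

- The Brenier map between smooth positive densities on $\mathbb R^d$ is a smooth diffeomorphism [17].
- If $-\nabla^2\ell\le\delta^{-2}I$, the Brenier map from $e^\ell$ to $g_1$ has $H\le\delta^{-1}I$. This is Caffarelli's contraction theorem [12].

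The second hypothesis holds because $\mu\,e^{|x|^2/2\delta^2}$ is log-convex. Therefore $0<H\le\delta^{-1}I$ at all times.

### B. The second difference

Fix $t>0$, and let $\Phi_\pm$ be the potentials at times $t\pm\epsilon$. Let $\nu_\pm$ be the image of $\mu_t$ under $x\mapsto x\pm\epsilon v(x)$. Coupling these points to $T(x)$ shows that

$$
c(\nu_+)+c(\nu_-)\ge2c(\mu_t).
$$

Let $\Phi_\pm^*$ be the Legendre transforms. Young's inequality gives $d\,c(\nu)\le\int\Phi_\pm\,d\nu+\int\Phi_\pm^*g_1$ for every $\nu$, with equality at $\nu=\mu_{t\pm\epsilon}$. Consequently

$$
d\,[c(\mu_{t+\epsilon})+c(\mu_{t-\epsilon})-2c(\mu_t)]\ge\sum_\pm\int\Phi_\pm\,d(\mu_{t\pm\epsilon}-\nu_\pm).
$$

We expand the right side using the conservation laws and Taylor's formula. The potentials are admissible test functions because their Hessians are bounded. The terms of order zero and one cancel, leaving

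$$
\epsilon^2\sum_\pm\int_0^1\!dr\,(1-r)\!\int\!dx\,\Big[\nabla^2\Phi_\pm(x):\Pi_\delta(t\pm r\epsilon,x)-\nabla^2\Phi_\pm(x\pm r\epsilon v):\mu\,v\otimes v\Big].
$$

Stability of optimal maps [18] and the uniform Lipschitz bound imply $\nabla\Phi_\pm\to\nabla\Phi$ locally uniformly. Hence $\nabla^2\Phi_\pm\to H$ weak-$*$ in $L^\infty$. The shifted Hessians have the same limit, because $x\pm r\epsilon v$ tends to the identity in $C^1$ on every ball.

Both Hessians are paired with $L^1$ functions, and $\Pi_\delta$ is $L^1$-continuous. We may therefore pass to the limit and apply Eq. (14):

$$
d\,\liminf_{\epsilon\to0}\frac{c(\mu_{t+\epsilon})+c(\mu_{t-\epsilon})-2c(\mu_t)}{\epsilon^2}\ge\gamma\int\mu\operatorname{tr}H-\frac14\int\mu\,H:\nabla^2\ell . \tag{15}
$$

### C. The quantum pressure

The last integrand in Eq. (15) has no definite sign. Appendix B proves that nevertheless

$$
-\int\mu\,H:\nabla^2\ell\ \ge\int\mu\operatorname{tr}H^3 . \tag{16}
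$$

The Monge–Ampère equation $\mu=g_1(T)\det H$ gives $\int\mu\ln\det H=-d\ln w_\delta$, where $w_\delta$ is the entropy width of $\mu$. The arithmetic–geometric mean and Jensen inequalities then give $\int\mu\operatorname{tr}H^m\ge d\,w_\delta^{-m}$ for $m=1,3$.

The lower limit in Eq. (15) is thus at least the continuous function $\gamma/w_\delta+1/(4w_\delta^3)$. A continuous function with non-negative lower symmetric second derivative is convex. Subtracting a double primitive shows that Eq. (13) holds for $\mu$.

Finally, $|c(\mu)-c(n)|\le\delta$. De Bruijn's identity and convexity of the Fisher information give $0\le S(\mu)-S(n)\le2\delta^2\|\nabla a\|_2^2$. Letting $\delta\to0$ proves Theorem 2. ∎

## V. Non-Gaussian Solutions to the Equation of Motion

We now use the coupling (6). Constants below depend only on $d$, $\Lambda$ and $\|a_0\|_\Sigma$.

### A. Agreement with the Joos–Zeh solution at short times

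Let $t\le1$. Equation (5) shows that $\ln w$ is Lipschitz, so $\gamma=2\Lambda t\,[1+O(t)]$. The norm $\|a\ln|a|^2\|_2$ is bounded (Appendix A), and Duhamel's formula gives $\|a-\psi\|_2=O(t^2)$.

Take $(\xi,\eta)$ from Eq. (10), and put $\eta'=\sqrt{\gamma/(2\Lambda t)}\,\eta$. Then $\rho_C$ is the average of the projectors onto $e^{i\eta'\cdot x}a$. The trace distance between two rank-one projectors is at most twice the distance between their unit vectors. Therefore

$$
\|\rho_C-\rho_{JZ}\|_1\le2\,\mathbb E\Big[|\eta'-\eta|\,\|xa\|_2+\|a-\psi\|_2+|\xi|\,\|\nabla\psi\|_2\Big]=O(t^{3/2}).
$$

For comparison, the loss of purity under Eq. (1) is of first order in $t$.

### B. Agreement at long times

Define

$$
\theta=\gamma+\frac1{4w^2},\qquad M=\theta w^2=\frac14+2\Lambda\int_0^tw^2 .
$$

Stam's inequality [19] states that $\|\nabla|a|\|_2^2\ge d/(4w^2)$. Cauchy–Schwarz gives $\int|j|^2/n\ge d\dot\sigma^2$. Adding them yields $k\ge\dot\sigma^2+1/(4w^2)$. Since $k=P-\gamma$, this means $\theta\le\Gamma$. Hence

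$$
\alpha=\ln\frac\sigma w\ge0,\qquad\beta=\ln\frac\Gamma\theta\ge0,\qquad h=\ln\frac DM=2\alpha+\beta\geq0 .
$$

The equations for $\dot D$ and $\dot M$ give

$$
\Gamma\dot h=2\Lambda(1-e^\beta)\le-2\Lambda\beta . \tag{17}
$$

Thus $h$ is non-increasing from its initial value $\ln[4D(0)]$. We will show that $h=O(1/t)$.

Set $z=\sigma-c\ge0$ and $B=B_\sigma=\alpha-z/\sigma\ge0$. Theorem 2 reads $\ddot c\ge\theta/w=\ddot\sigma e^{\alpha-\beta}$, so

$$
\ddot z\le\ddot\sigma(\beta-\alpha). \tag{18}
$$

Since $c$ is convex, $\dot z$ exists as a right derivative and has locally bounded variation. Consider

$$
L=\dot\sigma\dot z-\ddot\sigma z+\tfrac12\Gamma h=\dot\sigma\dot z+\Gamma\big(B+\tfrac12\beta\big). \tag{19}
$$

With $q=\dot\sigma\ddot\sigma$, we have $\dot\Gamma=2\Lambda-2q$ and $\sigma\dddot\sigma=2\Lambda-3q$. Wherever $\dot\sigma\ge0$, Eqs. (17) and (18) give

$$
\begin{aligned}
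\dot L&=\dot\sigma\ddot z-\dddot\sigma z+\tfrac12\dot\Gamma h+\tfrac12\Gamma\dot h\\
&\le q(\beta-\alpha)-(2\Lambda-3q)\frac z\sigma+(\Lambda-q)(2\alpha+\beta)-\Lambda\beta\\
&=(2\Lambda-3q)\,B .
\end{aligned}
$$

Equation (8) implies $q\to3\Lambda/4$. We can therefore choose $t_0\ge1$ so that, for $t\ge t_0$,

$$
3q\ge2\Lambda,\qquad \sigma\asymp t^{3/2},\qquad\dot\sigma\asymp t^{1/2},\qquad\Gamma\asymp t .
$$

Then $L$ is non-increasing on $[t_0,\infty)$. Its value at $t_0$ is bounded above by a constant, because $h\le h(0)$, $z\ge0$, and convexity gives $\dot c(t_0)\ge-\sigma_0/t_0$.

Divide the second expression in Eq. (19) by $\dot\sigma$ and integrate:

$$
z(t)+\int_{t_0}^t\frac{\Gamma}{\dot\sigma}\big(B+\tfrac12\beta\big)\,dt'\le z(t_0)+C\int_{t_0}^t\frac{dt'}{\dot\sigma}\le Ct^{1/2}.
$$

Both terms on the left are non-negative. The first gives $z/\sigma\le C/t$. Since $h/2=B+\beta/2+z/\sigma$, the second then gives

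$$
\int_{t_0}^t\sqrt{t'}\,h(t')\,dt'\le Ct^{1/2}.
$$

As $h$ is non-increasing, it follows that

$$
h(t)\le C/t\qquad(t\ge2t_0). \tag{20}
$$

Finally, $\gamma w^2=M-\frac14$ and $M\ge De^{-h(0)}\asymp t^4$. Therefore $\ln[D/(\gamma w^2)]=h+O(t^{-4})$, and Eq. (11) gives the long-time bound in Eq. (7). Intermediate times are covered by $\|\rho_C-\rho_{JZ}\|_1\le2$.

Equation (20) also gives $\theta=\Gamma[1+O(1/t)]$ and $w\asymp t^{3/2}$. Since $\Gamma=\Lambda t/2+O(1)$, part (iii) follows. This completes the proof of Theorem 1. ∎

### C. Finite collision rates

The same wave equation also describes an environment outside the long-wavelength limit. Suppose that collisions occur at rate $\lambda$ and deliver Gaussian momentum kicks of variance $2\Lambda/\lambda$ per coordinate. This gives the Gallis–Fleming equation in which the last term of Eq. (1) is replaced by $-\lambda(1-e^{-\Lambda|x-x'|^2/\lambda})\rho$. Its solution $\rho_{GF}$ has the same first and second moments as $\rho_{JZ}$.

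Conditional on the collision times $t_i$, Eq. (10) holds with $C_t$ replaced by

$$
\hat C=\frac{2\Lambda}{\lambda}\sum_i e(t_i)e(t_i)^T,\qquad e(t')=(t-t',1)^T .
$$

We have $\mathbb E\hat C=C_t$ and $2\Lambda\,e^TC_t^{-1}e=(1+3r^2)/t$, where $r=2t'/t-1$. The variance formula for a Poisson sum gives, in Frobenius norm,

$$
\mathbb E\,\big\|C_t^{-1/2}\hat CC_t^{-1/2}-I\big\|_F^2=\frac1{2\lambda t}\int_{-1}^1(1+3r^2)^2dr=\frac{24}{5\lambda t}.
$$

The $L^1$ distance between centred Gaussian laws with covariances $C_1,C_2$ is at most $3\|C_1^{-1/2}C_2C_1^{-1/2}-I\|_F$ [20]. This is trivially true when $C_2$ is singular. Applying it to all $d$ coordinates and averaging over the collision times gives

$$
\|\rho_{GF}-\rho_{JZ}\|_1\le7\sqrt{\frac{d}{\lambda t}} .
$$

Hence $\|\rho_C-\rho_{GF}\|_1=O(t^{-1/2})$ for every $\lambda>0$.

## VI. Linear and Constant Couplings

Theorem 2 also determines the long-time density for the linear couplings of Ref. [3], and for the constant coupling of Refs. [6–8].

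**Theorem 3.** *Let $a$ solve Eq. (3) with normalised $a_0\in\Sigma$, and let $\mathcal H=d^{-1}\int n\ln(n/g_{s(t)})$.*

*(a) If $\gamma=\kappa t$ with $\kappa>0$, and $s=(4\kappa t^3/3)^{1/2}$, then $\mathcal H=O(1/t)$.*

*(b) If $\gamma>0$ is constant, and $s\ddot s=\gamma$ with $s(0)=1$, $\dot s(0)=0$, then $\mathcal H=O(1/\ln t)$. This rate is optimal.*

*In both cases $\|n-g_s\|_{L^1}\le\sqrt{2d\mathcal H}\to0$.*

*Proof.* In both cases $s\ddot s=\gamma$, $\dot s\geq0$ and $\dot\gamma-\gamma\dot s/s\le0$. We work on $t\ge1$. Define

$$
\mathcal L=\tfrac12(k-2\dot s\dot c+\dot s^2)+\gamma B_s .
$$

Using Eq. (5), then $\ddot c\ge\gamma/w$, and then $s/w-1\ge\ln(s/w)$, we obtain

$$
\dot{\mathcal L}=\dot\gamma B_s-\dot s\ddot c+\frac{\gamma\dot s}{s}\Big(2-\frac cs\Big)\le\Big(\dot\gamma-\frac{\gamma\dot s}{s}\Big)B_s\le0 . \tag{21}
$$

Now let $T$ transport $n$ to $g_1$, and let $v=j/n$. The differentiation formula for $W_2^2$ along a solution of the continuity equation [21] gives $\dot c=d^{-1}\int T\cdot j$ for almost every $t$. Thus

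$$
\mathcal L\ge\frac1{2d}\int n|v-\dot sT|^2+\gamma B_s\geq0 .
$$

The quantity $W^2=\sigma^2+s^2-2sc=d^{-1}\int n|x-sT|^2$ satisfies

$$
\frac12\frac{d}{dt}W^2=\frac1d\int n\,(x-sT)\cdot(v-\dot sT)\le W\sqrt{2\mathcal L}.
$$

Since $\mathcal L$ is bounded, $W=O(t)$. Direct substitution gives

$$
\mathcal H=B_s+\frac{W^2}{2s^2}. \tag{22}
$$

In case (a), $B_s\le\mathcal L/(\kappa t)$ and $s^2\asymp t^3$, which proves the claim.

In case (b), $\dot s^2=2\gamma\ln s$ and $s\sim t\sqrt{2\gamma\ln t}$. Use $r=\ln s\sim\ln t$ as the time variable. Equation (21) gives $\int^\infty B_s\,dr<\infty$, while $W^2/s^2=O(1/r)$.

With $\omega=\dot s/s$, introduce the pseudo-energy of Ref. [6],

$$
E=E_{\rm kin}+\gamma\mathcal H,\qquad E_{\rm kin}=\frac1{2d}\|(\nabla-i\omega x)a\|_2^2=\tfrac12(k-2\omega\sigma\dot\sigma+\omega^2\sigma^2).
$$

Equation (5) and $\dot\omega=\gamma/s^2-\omega^2$ give $dE/dr=-2E_{\rm kin}$. Thus $E$ is non-increasing and $\int^\infty E_{\rm kin}\,dr<\infty$. By Eq. (22),

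$$
\frac r2\,E(r)\le\int_{r/2}^rE\,dr'\le C ,
$$

so $\mathcal H=O(1/\ln t)$.

If the mean momentum is non-zero, then $|\langle x\rangle|\asymp t$. Talagrand's inequality gives $\mathcal H\ge|\langle x\rangle|^2/(2ds^2)\asymp1/\ln t$, so the rate cannot be improved. The $L^1$ bound is Pinsker's inequality. ∎

Since $|\sigma-s|\le W$, part (a) gives $\sigma^2\sim\frac43\kappa t^3$ for every initial state. Comparison with Eq. (8) singles out $\kappa=\Lambda/2$. The short-time coupling $\gamma=2\Lambda t$, which appears in the logarithmic equation of Ref. [3], eventually overestimates every ensemble width by a factor of two. Part (b) strengthens the convergence in Refs. [6–8] to relative entropy and to the $L^1$ norm. We are not aware of an earlier proof of either form for general initial data.

## VII. Conclusion

The logarithmic Schrödinger model of decoherence extends to arbitrary finite-variance wave packets once its coupling is tied to the entropy width. The ensemble width and mean energy are then exact at all times, and the full density matrix is accurate in trace norm at both short and long times.

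The result also limits the effect of the persistent nodes seen in Ref. [5]. They still occur: in one dimension an odd solution of Eq. (3) vanishes at the origin for all time, whereas Eq. (10) has a strictly positive density for $t>0$. Theorem 1 shows that such defects have a vanishing effect on the outcome probabilities of any measurement as $t\to\infty$.

We do not claim that the error is small at intermediate times, or that the exponents in Eq. (7) are optimal. Since the free JZ model is solvable, the content of Theorem 1 is the validity of the wave-function closure. Its accuracy in an anharmonic external potential remains open.

## Appendix A: Existence and Balance Laws

For constant $\gamma$ and $a_0\in\Sigma$, Eq. (3) has a unique global solution in $L^\infty_{\rm loc}(\Sigma)\cap C(L^2)$, which conserves mass and $\frac12\|\nabla a\|_2^2-\gamma S$ [6]. Concatenating these solutions covers step functions $\gamma$. We also use the Cazenave–Haraux inequality [22],

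$$
\big|\operatorname{Im}\big[(z_1\ln|z_1|^2-z_2\ln|z_2|^2)(z_1-z_2)^*\big]\big|\le2|z_1-z_2|^2 .
$$

Applied to a solution and its translates, it gives $\|\nabla a(t)\|_2\le e^{2\int_0^t\gamma}\|\nabla a_0\|_2$. Moreover $\frac d{dt}\|xa\|_2\le\|\nabla a\|_2$. Solutions are thus bounded in $\Sigma$ on finite intervals, uniformly over bounded couplings.

For small $\epsilon>0$ we have $\Sigma\subset L^{2-2\epsilon}\cap L^{2+2\epsilon}$ and $|z|(1+|\ln|z||)\le C(|z|^{1-\epsilon}+|z|^{1+\epsilon})$. On bounded subsets of $\Sigma$, it follows that $a\ln|a|^2$ is bounded in $L^2$ and that $S$ is Lipschitz with respect to the $L^2$ norm. Gronwall's lemma now shows that solutions with the same initial state obey

$$
\|a_1(t)-a_2(t)\|_2\le C\int_0^t|\gamma_1-\gamma_2|\,dt' . \tag{A1}
$$

Uniform approximation by step functions gives a unique solution for every continuous $\gamma$.

To differentiate $S$, let $f'(n)$ be $\ln n$ truncated to $[-R,R]$, with $f(0)=0$. Then $af'(n)\in H^1$, and the chain rule gives $\frac d{dt}\int f(n)=\int f''(n)\,\nabla n\cdot j$. Since $|\nabla n||j|\le n|\nabla a|^2$, letting $R\to\infty$ yields $|\dot S|\le\|\nabla a\|_2^2$. This is the second relation in Eq. (5).

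For step couplings, energy conservation gives

$$
\tfrac12\|\nabla a(t_2)\|_2^2=\tfrac12\|\nabla a(t_1)\|_2^2+\int_{t_1}^{t_2}\gamma\dot S\,dt .
$$

Approximate a continuous coupling, starting from $a(t_1)$. The entropies converge uniformly and are uniformly Lipschitz, so the integral converges. Lower semicontinuity gives the identity with "$\le$". Evolving backwards from $t_2$ and using uniqueness gives the reverse inequality. This proves the first relation in Eq. (5). Weak continuity and continuity of the norm then imply $a\in C(H^1)$.

Equation (4) follows by mollifying $a$, differentiating its density and current, and removing the mollifier. The limit is justified by $a\in H^1$ and $a\ln n\in L^2$. The non-linear contribution to $\partial_tj$ is $\gamma[\ln n\,\nabla n-\nabla(n\ln n)]=-\gamma\nabla n$. Testing Eq. (4) with cut-offs of $|x|^2$ gives the last relation in Eq. (5).

For the self-consistent problem, suppose the solution is known up to $t_1$. On $[t_1,t_1+\tau]$ consider the map

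$$
\gamma\mapsto\frac1{w(t)^2}\Big[\gamma(t_1)w(t_1)^2+2\Lambda\int_{t_1}^tw^2\Big],
$$

where $w$ is computed from the solution with coupling $\gamma$. It acts on continuous non-negative couplings within distance one of $\gamma(t_1)$.

The Lipschitz bound on $\ln w$ shows that this set is preserved for small $\tau$. Equation (A1) shows that the map has Lipschitz constant at most $C\tau$. It is therefore a contraction, for a $\tau$ controlled by $\gamma(t_1)$ and $\|a(t_1)\|_\Sigma$. The identities $k+\gamma=P$ and (8) bound both quantities on finite intervals, so the solution is global and unique.

## Appendix B: The Quantum Pressure Inequality

We prove Eq. (16). Since the cofactor matrix of $H$ is divergence-free, the operator

$$
\mathcal Af=\operatorname{tr}(H^{-1}\nabla^2f)-T\cdot\nabla f
$$

equals $\mu^{-1}\nabla\cdot(\mu H^{-1}\nabla f)$. Differentiating $\ell=\ln\det H-|T|^2/2+\text{const}$ twice gives

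$$
-\partial_i\partial_j\ell=-\mathcal AH_{ij}+(H^2)_{ij}+Q_{ij},\qquad Q_{ij}=\operatorname{tr}(H^{-1}\partial_iH\,H^{-1}\partial_jH).
$$

The matrix $Q$ is a Gram matrix, so $H:Q\ge0$. Hence

$$
-H:\nabla^2\ell\ge\operatorname{tr}H^3-\sum_{i,j}H_{ij}\mathcal AH_{ij}. \tag{B1}
$$

Choose a smooth compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ near the origin. Put $\chi_R=\chi(T/R)$, which has compact support because $T$ is a diffeomorphism. Write $|u|_*^2=u\cdot H^{-1}u$. Integration by parts gives, for smooth $f$,

$$
-\int\mu\chi_R^2f\mathcal Af=\int\mu\,\big(|\nabla(\chi_Rf)|_*^2-f^2|\nabla\chi_R|_*^2\big).
$$

Since $\nabla\chi_R=R^{-1}H(\nabla\chi)(T/R)$ and $H\le\delta^{-1}I$, we have $|\nabla\chi_R|_*^2\le C/(\delta R^2)$. Multiplying Eq. (B1) by $\mu\chi_R^2$ and integrating therefore gives

$$
-\int\mu\chi_R^2\,H:\nabla^2\ell\ge\int\mu\chi_R^2\operatorname{tr}H^3-\frac{C}{\delta^3R^2}.
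$$

The matrix $H$ is bounded and $\mu\nabla^2\ell$ is integrable. Dominated convergence as $R\to\infty$ proves Eq. (16).
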